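# Step fluctuations from random walks: exact exponents and amplitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

The equilibrium fluctuations $G(t)$ of a solid-on-solid step are determined, at every temperature, for two kinds of atom exchange. In the first, the return probability is prescribed and moves are accepted by the Metropolis rule. In the second, the atom walks on the instantaneous rough terrace, in the presence of an elastic potential and random barriers. Each long-wavelength mode is proved to relax as a single exponential with an explicit rate. For terrace diffusion this gives $G(t)\propto t^{1/3}$ with an exact amplitude, which the barriers change only through the effective conductivity of the terrace. For a return probability decaying as $l^{-3}$, one obtains $G(t)\propto(t\ln t)^{1/4}$.

## 1. Introduction

Tunnelling microscopy gives access to the mean square displacement $G(t)$ of a step on a crystal surface [1]. Langevin theories predict $G\propto t^\gamma$, with $\gamma=1/2$, $1/3$ and $1/4$ for evaporation–condensation, terrace diffusion and step diffusion [2,3]. Blagojević and Duxbury [3] related $\gamma$ to the probability $p(l)$ that a detached atom returns at distance $l$. These theories assume a linear continuum equation for the step.

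Bisani and Selke [4] tested this picture on the lattice. They enumerated $p(l)$ for frozen steps and simulated a solid-on-solid (SOS) step with prescribed $p(l)$. Combining the two, they concluded that $\gamma=1/3$ survives step roughness and elastic forces. The effect of terrace defects remained undecided.

The passage from atomic moves to a continuum equation is delicate, because the mobility is in general given by a Green–Kubo formula rather than by a thermal average [5]. For Metropolis surface diffusion, Krug, Dobbs and Majaniemi obtained an upper bound and numerical estimates [6]. Rigorous studies have treated, for instance, nonconserved SOS dynamics [7] and local conserved dynamics with continuous heights [8]. We know of no proof of the $t^{1/3}$ law for the models considered here.

In this article it is proved that two conductances of the frozen step control the fluctuations of the moving step. For terrace diffusion the outcome is

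$$G(t)\simeq\frac2\pi\,\Gamma(2/3)\,\chi^{2/3}(\kappa_1t)^{1/3},\tag{1}$$

where $k_BT/\chi$ is the step stiffness and $\kappa_1$ is identified exactly. The result covers the $l^{-2}$ model simulated in [4], as well as a model in which walk and step are fully coupled.

Section 2 defines the models. The frozen step is treated in section 3 and the moving step in section 4. Section 5 summarizes the results and their limits.

## 2. Model and methods

The step has integer positions $h_x$ on a ring of $M$ sites, slopes $\eta_x=h_{x+1}-h_x$, and energy $\epsilon\sum_x|\eta_x|$. Put $q=e^{-\epsilon/k_BT}\in(0,1)$. In the equilibrium distribution $\nu$, the slopes are independent variables conditioned on $\sum_x\eta_x=0$. Before conditioning, their law and variance are

$$\mu(n)=\frac{1-q}{1+q}\,q^{|n|},\qquad \chi=\frac{2q}{(1-q)^2}.$$

The initial slopes are drawn from $\nu$.

Let $h\pm e_x$ be the step with one atom added or removed at $x$. The ratios $a_x=\nu(h+e_x)/\nu(h)$ and $b_x=\nu(h-e_x)/\nu(h)$ take the values $q^2,1,q^{-2}$. An atom moves from $x$ to $j$ at the rate

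$$b_x(h)\,K_{h-e_x}(x,j),\tag{2}$$

where $K_h$ is symmetric, so that detailed balance holds. Two choices of $K$ are studied.

**(P) Prescribed return probability.** Let $p$ be a symmetric distribution on $\mathbb Z$, wrapped around the ring, and set $K_h(x,j)=p(j-x)\min(a_x,a_j)$. Then (2) is the Metropolis dynamics of [4], with one attempt per site and unit time. For $\omega(k)=\sum_lp(l)(1-\cos kl)$ we assume that, for some $C_0,s_0>0$,

$$\omega(\pi)\ge 1/C_0,\qquad \omega(k)\le C_0(k/k')^{s_0}\omega(k')\quad(0<k\le k'\le\pi).\tag{3}$$

This includes every tail $p(l)\simeq p_0|l|^{-1-s}$ with $s>0$.

**(T) Walk on the actual terrace.** The terrace consists of the sites $(x,y)$ at distance $r=y-h_x\ge1$ from the step. Its attachment sites are $z_x=(x,h_x+1)$. A bond $e$ joining terrace sites at distances $r,r'$ has conductance $c_e\,e^{-V(r)-V(r')}$.

The potential $V$, in units of $k_BT$, is bounded and tends to zero; an example is $V=A/r^2$. The $c_e$ describe quenched barriers. They are independent, identically distributed, and bounded away from zero and infinity.

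The walker hops with probabilities proportional to the conductances. The kernel $K_h(x,j)$ is the total conductance at $z_x$ times the probability that a walk leaving $z_x$ next meets the attachment sites at $z_j$. It is symmetric because the walk is reversible. As in [4], the time spent on the terrace is neglected.

Brackets denote the average over $\nu$ and the barriers, and $\|\cdot\|$ is the corresponding $L^2$ norm. A state is a step together with the barriers, up to a common vertical shift. For a wave number $k\in(2\pi/M)\mathbb Z$ with $0<|k|\le\pi$, put $\phi_x=e^{ikx}$ and $Y_k=M^{-1/2}\sum_x\phi_xh_x$. Mass conservation and translation invariance give

$$G(t)=\langle(h_0(t)-h_0(0))^2\rangle=\frac1M\sum_{k\ne0}G_k(t),\qquad G_k(t)=\langle|Y_k(t)-Y_k(0)|^2\rangle.$$

By symmetry we take $k>0$. Constants $C,c>0$ never depend on $k$, $t$ or $M$. Two tools will be used.

(i) *Electrical networks* [9]. Define

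$$\mathcal E_h(F)=\tfrac12\sum_{x,j}K_h(x,j)|F_x-F_j|^2.$$

In model (T), this is the least energy of a potential on the terrace that equals $F_x$ at $z_x$. The generator $L$ of (2) is bounded and self-adjoint, with Dirichlet form

$$\mathcal D(f)=-\langle\bar fLf\rangle=\langle\mathcal E_h(F)\rangle,\qquad F_x=f(h+e_x).\tag{4}$$

The two conductances of the frozen step are defined by

$$\kappa_+(k)=\frac{\langle\mathcal E_h(\phi)\rangle}{M},\qquad \frac1{\kappa_-(k)}=\Big\langle\sup_F\frac{|\sum_x\phi_x\bar F_x|^2}{M\,\mathcal E_h(F)}\Big\rangle.\tag{5}$$

Taking $F=\phi$ and using Jensen's inequality gives $\kappa_-\le\kappa_+$.

(ii) *Comparison with independent slopes.* Write $\langle\cdot\rangle_0$ and $\|\cdot\|_0$ for the unconditioned measure. By the local central limit theorem, the law under $\nu$ of any $M/2$ or fewer slopes has density at most $C$ relative to it. For a fixed number of slopes, the density tends to one as $M\to\infty$. Thus $\|Z\|\le C\sum_i\|Z_i\|_0$ whenever $Z=\sum_i Z_i$ and each $Z_i$ involves at most $M/2$ slopes. Since the slopes are exchangeable, one also has

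$$S=\|Y_k\|^2=\frac{M}{M-1}\,\frac{\langle\eta_0^2\rangle}{4\sin^2(k/2)}=(1+o(1))\frac{\chi}{k^2}.\tag{6}$$

## 3. Random walks

For independent slopes, $a_x$ equals $q^2,1,q^{-2}$ with probabilities $1,2q,q^2$ divided by $(1+q)^2$. The mean of the minimum of two independent copies is therefore

$$m=\frac{2q^2(3+q)}{(1+q)^3}.\tag{7}$$

The effective conductivity of the terrace is

$$\sigma=\inf_\xi\big\langle c_{(0,e_1)}(1+D_1\xi)^2+c_{(0,e_2)}(D_2\xi)^2\big\rangle .\tag{8}$$

Here $\xi$ runs over bounded real functions of finitely many $c_e$, and $D_a\xi$ is the increment of $\xi$ under a unit shift in direction $a$. Without barriers, $\sigma=1$.

If $\sigma^*$ denotes the same quantity for the conductances $1/c_e$, then $\sigma\sigma^*=1$. This is the Keller–Dykhne duality [10]: rotated by a right angle, the optimal current of one network is the optimal field of its dual.

Set $\kappa(k)=m\,\omega(k)$ in model (P) and $\kappa(k)=\sigma|k|$ in model (T). Below, $o(1)$ refers to $k\to0$, and in model (P) also to $k^2/\omega(k)\to0$. For a fixed $p$, the second condition means that $\sum l^2p(l)=\infty$. The estimates are uniform in $M$, and in $p$ for given $C_0,s_0$.

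**Theorem 1.** *In both models, $\kappa_\pm(k)=(1+o(1))\,\kappa(k)$.*

**Proof for (P).** Averaging of this kind is known for long-range random conductances [11]. We give a direct argument for the present case.

Let $\omega_*(k)=\sum_lp(l)\min(1,k^2l^2)$. Then

$$\omega/2\le\omega_*\le Ck^{-1}\int_0^k\omega\le C\omega,$$

the last step by (3). It follows that $\omega(k)\ge ck^2$ and $\sum_{|l|>R}p(l)\le\omega_*(1/R)\le CR^{-s_0}$. Since $K_h\ge q^2p$, the unitary Fourier transform gives

$$\mathcal E_h(F)\ge q^2\sum_{k'}\omega(k')|\hat F(k')|^2.\tag{9}$$

Write $m_{xj}=\min(a_x,a_j)$ and $\kappa_0=\sum_lp(l)\langle m_{0l}\rangle_0(1-\cos kl)$. For non-adjacent distinct sites, $\langle m_{xj}\rangle_0=m$. Hence $\kappa_0=m\omega(k)+O(k^2)$, and (ii) gives $\kappa_+=(1+o(1))\kappa_0$.

Next, $\sum_jK_h(x,j)(\phi_x-\phi_j)=\kappa_0\phi_x+\zeta_x$, where

$$\zeta_x=\sum_jp(j-x)\,(m_{xj}-\langle m_{xj}\rangle_0)(\phi_x-\phi_j),\qquad\sum_x\zeta_x=0.$$

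Multiply by $\bar F_x$ and sum over $x$. The Cauchy–Schwarz inequality and (9) yield

$$\kappa_0\Big|\sum_x\phi_x\bar F_x\Big|\le\big(\mathcal E_h(\phi)^{1/2}+q^{-1}Q^{1/2}\big)\mathcal E_h(F)^{1/2},\qquad Q=\sum_{k'\ne0}\frac{|\hat\zeta(k')|^2}{\omega(k')}.$$

It therefore suffices to show that $\langle Q\rangle=o(M\omega(k))$.

Symmetrize the double sum $\hat\zeta(k')$ in $x$ and $j$. Changing one slope then changes it by at most $CM^{-1/2}B$, where

$$B=\sum_lp(l)\min(1,|kl|)\min(1,|k'l|).$$

Divide the ring into eight arcs, and split the double sum according to the arcs containing $x$ and $j$. Each piece has mean zero for independent slopes and obeys the same bound. The Efron–Stein inequality and (ii) give $\langle|\hat\zeta(k')|^2\rangle\le CB^2$.

By Cauchy–Schwarz, $B^2\le C\omega(k)\omega(k')$. The wave numbers $0<|k'|\le\delta$ thus contribute at most $C\delta M\omega(k)$ to $\langle Q\rangle$. For the others, $\omega(k')\ge c\delta^2$. Splitting the sum over $l$ at $|l|=R$ gives

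$$B\le kR+C\big(\omega(k)R^{-s_0}\big)^{1/2}.$$

As $R$ is arbitrary and $k^2/\omega(k)\to0$, we have $B^2=o(\omega(k))$ uniformly in $k'$. Letting $\delta\to0$ finishes the proof. ∎

**Proof for (T).** Fix a small $\delta>0$. Choose $r_\delta$ so that $e^{\pm(V(r)+V(r'))}\le1+\delta$ for $r,r'\ge r_\delta$. Cover the step by the envelope

$$H_x=r_\delta+2+\max_j(h_j-\delta|x-j|),$$

where $|x-j|$ is the distance on the ring. Then $|H_{x+1}-H_x|\le\delta$. Moreover $\langle H_x-h_x\rangle\le C_\delta$, by (ii) applied to each half of the ring: the maximum of a random walk with negative drift and finite variance has finite mean.

Let $\xi_1,\xi_2$ attain (8), for the two lattice directions, up to $\delta$. Shift them to the site $(x,y)$ and define

$$U(x,y)=\begin{cases}\phi_x,&y\le H_x,\\ \phi_xe^{-k(y-H_x)}\,(1+ik\xi_1-k\xi_2),&y>H_x.\end{cases}\tag{10}$$

Each column has at most $C(H_x-h_x)$ terrace bonds with an end below the envelope. Across these, $U$ changes by $O_\delta(k)$, so their mean energy per column is $O_\delta(k^2)$.

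Above the envelope, the increment of $U$ in direction $a$ is

$$k\phi_xe^{-k(y-H_x)}\big[i(\delta_{a1}+D_a\xi_1)-(\delta_{a2}+D_a\xi_2)+O(\delta)+O_\delta(k)\big].$$

The barriers are independent of the step. On averaging over them, the real and imaginary parts of the bracket each contribute $\sigma+O(\delta)+O_\delta(k)$ to the energy. Since $\sum_{y>H_x}e^{-2k(y-H_x)}\le1+1/(2k)$, we obtain

$$\kappa_+\le(\sigma+C\delta)k+O_\delta(k^2).\tag{11}$$

For the opposite bound, label each lattice face by its lower left corner. Define $\Psi$ on the faces by (10), now with the functions $\xi_a$ of the dual conductances $1/c_e$. Introduce the currents

$$J=\Psi(x,y)-\Psi(x-1,y)\quad\text{on }(x,y)\to(x,y+1),$$
$$J=\Psi(x,y-1)-\Psi(x,y)\quad\text{on }(x,y)\to(x+1,y).$$

This field has zero divergence and is vertical below the envelope. Its restriction to the terrace therefore has the source $(1-e^{-ik})\phi_x$ at $z_x$, and no other sources. Summation by parts and Cauchy–Schwarz give

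$$|1-e^{-ik}|^2\Big|\sum_x\phi_x\bar F_x\Big|^2\le\mathcal E_h(F)\sum_e\frac{|J_e|^2}{c_ee^{-V(r)-V(r')}}.$$

The last sum is the energy of $\Psi$ in the dual network. By the calculation leading to (11), its mean is at most $M[(\sigma^*+C\delta)k+O_\delta(k^2)]$. Letting $k\to0$ and then $\delta\to0$ gives $\kappa_-\ge(1-o(1))k/\sigma^*$. Together with (11) and $\sigma\sigma^*=1$, this proves the theorem. ∎

In model (T) one has $\kappa_+=\sum_l\langle K_h(0,l)\rangle(1-\cos kl)$. Theorem 1 is thus the Fourier form of a tail $\sigma/(\pi l^2)$. Barriers change its amplitude but not its exponent.

The proof also applies to a straight step without barriers. For a walker started at $r=2$ and absorbed at $r=1$, one has $K(0,l)=e^{-V(1)-V(2)}p(l)$ when $|l|\ge2$. For $V=A/r^2$ it follows that

$$\sum_lp(l)(1-\cos kl)\simeq e^{5A/4}|k|.$$

With this convention for the distance, the amplitude fitted in [4] as $\propto e^{1.23A}$ is exactly $p_0=e^{5A/4}/\pi$.

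We need one further property of the frozen step. Put

$$\ell=\lfloor k^{-3/4}\rfloor,\qquad W_x=1+\ell^{-1}\sum_{|j-x|\le16\ell}|\eta_j|.$$

Note that $\ell/M\to0$, since $M\ge2\pi/k$.

**Lemma 1.** *There is a number $\Lambda$, with $\Lambda\kappa_+\to0$ as $k\to0$, such that for all $h$ and $F$*

$$\sum_x\frac1{\ell W_x}\sum_{j=1}^{8\ell}|F_x-F_{x+j}|^2\le\Lambda\,\mathcal E_h(F).\tag{12}$$

**Proof.** In model (P), the left side is at most $C\sum_{k'}\min(1,k'^2\ell^2)|\hat F(k')|^2$. Since $\omega_*(k')\ge\min(1,k'^2\ell^2)\,\omega_*(1/\ell)$, inequality (9) allows $\Lambda=C/\omega(1/\ell)$. By (3), $\Lambda\kappa_+\le C(k\ell)^{s_0}$.

In model (T), cover the ring by intervals $I$ of $16\ell$ sites with bounded overlap, so that each pair $x,x+j$ lies in one of them. Place a square of side $16\ell$ directly above the highest step position in $I$. Let $U$ be the minimizing potential for $F$, and let $U_x$ be its average over column $x$ of the square.

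By Cauchy–Schwarz, $|F_x-U_x|^2$ is at most $C(\ell+\operatorname{osc}_Ih)$ times the energy in column $x$. Likewise, $|U_x-U_j|^2$ is at most $C$ times the energy in the square. Hence $\ell^{-1}\sum_{x,j\in I}|F_x-F_j|^2$ is at most $C(\ell+\operatorname{osc}_Ih)$ times the energy above $I$. Finally, $\ell+\operatorname{osc}_Ih\le\ell W_x$ for $x\in I$. So $\Lambda=C\ell$ works, and $\Lambda\kappa_+\le Ck\ell$. ∎

## 4. Step fluctuations

**Theorem 2.** *In both models, uniformly in $t>0$ and $M$,*

$$G_k(t)=(1+o(1))\frac{2\chi}{k^2}\big(1-e^{-I_kt}\big),\qquad I_k=\frac{\kappa(k)k^2}{\chi}.\tag{13}$$

*In model (T), and in model (P) with $\sum l^2p(l)=\infty$,*

$$G(t)=(1+o(1))\frac{2\chi}{M}\sum_{k\ne0}\frac{1-e^{-I_kt}}{k^2}\tag{14}$$

*as $t$ and $M$ tend to infinity in any manner.*

The main difficulty is that the detachment rate $b_x$ depends nonlinearly on the slopes. The next lemma replaces it by the curvature of the step. It is a Boltzmann–Gibbs principle [12]. Flows have been used for such replacements by Jara and Menezes [13], and the function $w$ below is the discrete Stein kernel of $\mu$ [14].

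**Lemma 2.** *Let $X=M^{-1/2}\sum_x\phi_xb_x$. For small $k$ and every $f$,*

$$\big|\langle\bar f\,(X-k^2Y_k/\chi)\rangle\big|\le C\big(\Lambda\mathcal D(f)\big)^{1/2}+C\big(\ell^{-3/2}+k^2\ell\big)\|f\|.\tag{15}$$

**Proof.** Define $(T_xv)(h)=b_x(h)\,v(h-e_x)$. Then $b_x=T_x1$ and, with $F$ as in (4),

$$\langle\bar f\,T_xv\rangle=\langle v\bar F_x\rangle.\tag{16}$$

We have $T_x=R_{x-1}R_x^{-1}$, where $R_x$ acts on the slope $\eta_x$ by $(Rv)(n)=\mu(n-1)v(n-1)/\mu(n)$. Let

$$w(n)=\frac1{\chi\mu(n)}\sum_{n'>n}n'\mu(n').$$

This function has mean one, grows at most linearly, and satisfies $Rw-w=n/\chi$. Write $w_\alpha=w(\eta_\alpha)$ and $\tilde w_\alpha=(Rw)(\eta_\alpha)$.

*Spreading one atom over a block.* For $\alpha<\beta$ and $\alpha\le j\le\beta$, put $u_j^{\alpha\beta}=R_jR_\beta^{-1}(w_\alpha\tilde w_\beta)$. For independent slopes, each of these functions has mean one and bounded moments of every order. It involves only $\eta_\alpha,\eta_j,\eta_\beta$. Since $T_ju_j^{\alpha\beta}=u_{j-1}^{\alpha\beta}$, the following sum telescopes:

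$$\sum_{j=\alpha+1}^{\beta}(T_j-1)u_j^{\alpha\beta}=\tilde w_\alpha w_\beta-w_\alpha\tilde w_\beta=\frac{\eta_\alpha w_\beta-w_\alpha\eta_\beta}{\chi}.$$

Let $\alpha$ run over $\mathcal A=\{1,\dots,\ell\}$ and $\beta$ over $\mathcal B=\{\ell+1,\dots,2\ell\}$. Define

$$g_j=\ell^{-3}\sum_{\alpha<j\le\beta}u_j^{\alpha\beta},\qquad\rho=\sum_jg_j,\qquad d=\sum_j(T_j-1)g_j.$$

The mean of $\beta-\alpha$ is $\ell$, so $\langle\rho\rangle_0=1$. Among the $O(\ell^3)$ terms of $\rho$, only $O(\ell^5)$ pairs share a slope, so $\|1-\rho\|_0\le C\ell^{-1/2}$. Every $L^n$ norm of $\rho$ and of $\ell g_j$ is bounded uniformly in $\ell$.

Denote block averages by the subscripts $\mathcal A,\mathcal B$. Then $d=d^{\rm lin}+d'$, where

$$d^{\rm lin}=\frac{\eta_{\mathcal A}-\eta_{\mathcal B}}{\chi\ell}=\frac{2h_{\ell+1}-h_1-h_{2\ell+1}}{\chi\ell^2},\qquad d'=\frac{\eta_{\mathcal A}(w_{\mathcal B}-1)-(w_{\mathcal A}-1)\eta_{\mathcal B}}{\chi\ell}.$$

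Both have mean zero for independent slopes, with $\|d\|_0\le C\ell^{-3/2}$ and $\|d'\|_0\le C\ell^{-2}$.

*Using four blocks.* For $n=1,\dots,4$, let $g_j^{(n)},\rho_n,d_n$ be the translates of this construction by $2\ell(n-1)$. They involve disjoint sets of slopes, none of which enters $b_0$. Put $v_0=1$, $v_n=(1-\rho_n)v_{n-1}$, and

$$Z_n=\sum_j(T_0-T_j)\big(v_{n-1}g_j^{(n)}\big)=v_{n-1}\big[(b_0-1)\rho_n-d_n\big].$$

Since $\sum_nv_{n-1}\rho_n=1-v_4$, we obtain the exact identity

$$b_0-1=\sum_{n=1}^4Z_n+d^{\rm lin}+\Delta,\qquad \Delta=d'+\sum_{n=2}^4v_{n-1}d_n+(b_0-1)v_4.\tag{17}$$

Translate (17) by $x$, multiply by $M^{-1/2}\phi_x$, and sum over $x$. The left side becomes $X$. We estimate the three terms on the right.

*The terms $Z_n$.* By (16),

$$\langle\bar fZ_n\rangle=\sum_j\big\langle v_{n-1}g_j^{(n)}(\bar F_0-\bar F_j)\big\rangle.$$

Hölder's inequality and (ii) give $\langle W_0|v_{n-1}g_j^{(n)}|^2\rangle\le C\ell^{-2}$. Apply Cauchy–Schwarz to the sum over $x$ and $j$, with weights $\ell W_x$, and use (12). The result is at most $C(\Lambda\mathcal D(f))^{1/2}$.

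*The linear term.* Its sum is exactly

$$e^{-ik(\ell+1)}\,\frac{2-2\cos k\ell}{\chi\ell^2}\,Y_k=(1+O(k\ell))\frac{k^2}{\chi}Y_k.$$

By (6), the error has norm at most $Ck^2\ell$.

*The remainder.* Independence gives $\langle\Delta\rangle_0=0$ and $\|\Delta\|_0\le C\ell^{-2}$. Translates of $\Delta$ more than $8\ell+2$ sites apart are independent. Splitting the sum into eight arcs and applying (ii), we find that its squared norm is at most $C\ell\cdot\ell^{-4}$. This proves (15). ∎

**Proof of Theorem 2.** Let $\hat Y=Y_k/\sqrt S$, and let $N(d\lambda)$ be the spectral probability measure of $-L$ in this vector. Then

$$G_k(t)=2S\int(1-e^{-\lambda t})\,N(d\lambda).$$

Put $I_\pm=\kappa_\pm k^2/\chi$. By (4)–(6),

$$\int\lambda\,N(d\lambda)=\kappa_+/S=(1+o(1))I_+.\tag{18}$$

By (16) and (5),

$$|\langle\bar fX\rangle|=M^{-1/2}\Big|\Big\langle\sum_x\phi_x\bar F_x\Big\rangle\Big|\le\big(\mathcal D(f)/\kappa_-\big)^{1/2}.$$

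Combine this with (15), (6) and $\Lambda\kappa_-\to0$. Since $\ell^{-3/2}/k+k\ell\le Ck^{1/8}$, we get

$$|\langle\bar f\hat Y\rangle|\le(1+o(1))\big(\mathcal D(f)/I_-\big)^{1/2}+\theta\|f\|,\qquad\theta=Ck^{1/8}.$$

Choose $f=(\theta-L/I_-)^{-1}\hat Y$. Then $\langle\bar f\hat Y\rangle=\mathcal D(f)/I_-+\theta\|f\|^2$. By Cauchy–Schwarz, the right side of the preceding inequality is at most $(1+o(1))\langle\bar f\hat Y\rangle^{1/2}$. Therefore

$$\int\frac{N(d\lambda)}{\theta+\lambda/I_-}=\langle\bar f\hat Y\rangle\le1+o(1).\tag{19}$$

Theorem 1 gives $I_\pm=(1+o(1))I_k$. With $u=\theta+\lambda/I_-$, equations (18) and (19) imply

$$\int\frac{(u-1)^2}{u}\,dN=\int\Big(u+\frac1u-2\Big)dN\to0.$$

Thus $\lambda/I_k$ tends to one in $N$-probability.

The function $1-e^{-\lambda t}$ is increasing and concave in $\lambda$. For every $\delta\in(0,1)$ and all $t>0$, this gives

$$(1-\delta)\,N\{\lambda\ge(1-\delta)I_k\}\le\frac{G_k(t)}{2S(1-e^{-I_kt})}\le1+o(1).$$

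The upper bound uses Jensen's inequality and (18). This proves (13).

For fixed $k_0$, the modes $|k|>k_0$ contribute at most $C/k_0$ to either side of (14). The right side is at least $c\min(M,t^{1/4})$, and so diverges. Applying (13) to the remaining modes and letting $k_0\to0$ proves (14). ∎

We now evaluate (14) for long steps, taking $M\to\infty$ and then $t\to\infty$. If $\kappa(k)\simeq\kappa_s|k|^s$, the sum becomes an integral and

$$G(t)\simeq\frac{2\chi}{\pi}\,\Gamma(1-1/z)\Big(\frac{\kappa_st}{\chi}\Big)^{1/z},\qquad z=2+s.\tag{20}$$

**(a) Walk on the actual terrace.** Equation (1) holds with $\kappa_1=\sigma$. The potential $V$ drops out. Step roughness enters only through $\chi$, and the barriers only through $\sigma$.

**(b) Power-law return probabilities.** For $p(l)\simeq p_0|l|^{-1-s}$ with $0<s<2$,

$$\kappa_s=\frac{\pi p_0\,m}{\Gamma(1+s)\sin(\pi s/2)}.$$

In particular, (1) holds with $\kappa_1=\pi p_0m$ when $s=1$. For the case $p(l)=3/(\pi^2l^2)$, $k_BT=\epsilon$ simulated in [4], this gives $G(t)\approx0.90\,t^{1/3}$, with $t$ in attempts per site.

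**(c) The borderline case.** For $p(l)\simeq p_0|l|^{-3}$ one has $\omega(k)\simeq p_0k^2\ln(1/|k|)$. The relevant wave numbers satisfy $\ln(1/|k|)\simeq\frac14\ln t$, so

$$G(t)\simeq\frac{2\chi}{\pi}\,\Gamma(3/4)\Big(\frac{m\,p_0\,t\ln t}{4\chi}\Big)^{1/4}.$$

In [4] this kernel was grouped with step diffusion. The exponent is indeed $1/4$, but $G(t)/t^{1/4}$ diverges.

**(d) A reflecting neighbouring step.** In model (P), take the return probability of a straight step facing $d$ free rows. Solving the lattice Laplace equation, with $\cosh\lambda=2-\cos k$, gives

$$\omega(k)=1-\frac{\cosh\lambda(d-\frac12)}{\cosh\lambda(d+\frac12)}.$$

This is comparable to $k\tanh(kd)$, and asymptotic to it as $k\to0$. Condition (3) therefore holds uniformly in $d$, and $k^2/\omega(k)\le C\max(k,1/d)$. Hence (14) holds as $d,t,M\to\infty$, with $I_k=m|k|^3\tanh(|k|d)/\chi$. It describes the whole crossover from $t^{1/3}$ to $(dt)^{1/4}$, which occurs at $t\sim d^3$.

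**(e) Finite second moment.** Suppose that (3) holds and $\sum l^2p(l)<\infty$. Equations (18) and (19) remain valid, since they do not use Theorem 1. By (9), $q^2\omega\le\kappa_-\le\kappa_+\le q^{-2}\omega$, and (19) gives $N\{\lambda>I_-/2\}\ge\frac12-o(1)$. Summing over modes yields $c\,t^{1/4}\le G(t)\le C\,t^{1/4}$. The amplitude is not determined by this argument; a Green–Kubo correction is expected here [5,6].

## 5. Summary

The long-wavelength relaxation of an SOS step has been reduced to a network problem for the frozen step. This proves the Langevin form of $G(t)$, including its finite-size saturation, with no adjustable parameter.

For prescribed return probabilities obeying (3) and having infinite second moment, the Metropolis mobility is exactly $2q^2(3+q)/(1+q)^3$. For walks on the moving rough terrace, the law $t^{1/3}$ holds in the presence of elastic forces and random barriers. This establishes the robustness inferred numerically in [4] and decides the question of defects for barriers of bounded height.

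Perfectly absorbing or perfectly blocking defects are not covered. The statements on return probabilities concern their Fourier transforms rather than their values at individual distances.
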